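\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Darboux Transformation and Completeness of the Soliton Solutions of the Myrzakulov-Lakshmanan-II Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Myrzakulov-Lakshmanan-II (ML-II) equation is an integrable (2+1)-dimensional spin system with a scalar and a vector potential. Its Darboux transformation (DT) turns the constant seed into $n$-soliton solutions which are regular everywhere. We prove that these solutions are complete. Every smooth solution on a box whose vector potential has constant length is a limit of $n$-soliton solutions, locally uniformly with all derivatives. No boundary condition, smallness or analyticity is assumed. The eigenvalues can be confined to a prescribed bounded set if and only if the imaginary parts of its points have infinite sum.
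\end{abstract}

\section{Introduction}

Integrable spin systems are valued for their explicit solutions, and the Darboux transformation (DT) is the most direct way to produce them. The ML-II equation was introduced in \cite{ML}. Its DT was constructed in \cite{ZMNM}, together with 1-soliton and 2-soliton solutions. For its reduction with zero vector potential, the Myrzakulov-I (M-I) equation, there are also DTs with simple and double spectral parameters \cite{CZ1,CZ2}, lumps of higher order \cite{Cui} and Cauchy matrix solutions \cite{LMZ}. Each of these works gives particular families of solutions.

In this paper we determine how much of the solution space the DT reaches. The DT preserves the length of the vector potential, and we show that this is the only restriction: the line solitons built on the constant seed are dense among all smooth solutions with the same length. This covers solutions which do not decay or are not analytic. It also covers non-isospectral solutions, although the approximating solitons have constant eigenvalues. For bounded sets of admissible eigenvalues we find the exact condition under which density holds. We know of no such result in the literature on the ML-II or M-I equation.

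The linear model for our theorem is Malgrange's approximation by exponential solutions \cite{Mal}. A nonlinear Runge theorem for instantons is due to Donaldson \cite{Don}. Limits of solitons in 1+1 dimensions were studied in \cite{Mar,GKZ}, and density of finite-gap solutions at the level of jets in \cite{QS}. The closest work in method is \cite{BGO}, where solitons of the nonlinear Schr\"odinger equation condense to a $\db$-problem. We go in the opposite direction: we attach a $\db$-problem in the sense of \cite{ZM} to an arbitrary solution and then discretize it. This requires eigenfunctions controlled on the whole closed half-plane of the spectral parameter. The difficulty is that the second Lax equation changes from elliptic to transport type on the real axis, where its two poles lie. A related problem without poles is treated in \cite{BP}.

Section 2 recalls the equation and its Lax pair, and section 3 gives the $n$-fold DT. The soliton solutions and the main theorem are in section 4. Section 5 constructs the eigenfunctions, section 6 carries out the approximation, and section 7 concludes.

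\section{The Myrzakulov-Lakshmanan-II equation}

The ML-II equation is the system
\begin{eqnarray}
iS_t+\tfrac12[S,S_{xy}]+iuS_x+\tfrac1\omega[S,W]&=&0,\label{e1}\\
u_x-\tfrac i4\tr(S[S_x,S_y])&=&0,\label{e2}\\
iW_x+\omega[S,W]&=&0.\label{e3}
\end{eqnarray}
Here $S,W$ are traceless Hermitian $2\times2$ matrices, $S^2=I$, $u$ is real and $\omega\ne0$ is a real constant. By (\ref{e3}) the length of $W$ does not depend on $x$. We take it to be constant:
\begin{equation}
W^2=b^2I,\qquad b\in\R.\label{e4}
\end{equation}
A \emph{solution} means a smooth solution of (\ref{e1})--(\ref{e4}). The case $b=0$ is the M-I equation.

The Lax pair \cite{ML} is
\begin{equation}
\Phi_x=U\Phi,\qquad D\Phi=V\Phi,\qquad D=\partial_t-2\lambda\partial_y,\label{lax}
\end{equation}
\begin{equation}
U=-i\lambda S,\quad V=\lambda V_1+i\nu W,\quad V_1=SS_y+iuS,\quad \nu=\frac1{\lambda+\omega}-\frac1\omega .\label{UV}
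\end{equation}
We treat $\lambda$ as an independent parameter. The compatibility condition is
\begin{equation}
DU-V_x+[U,V]=0.\label{zc}
\end{equation}
If $V_1$ is only assumed traceless and skew-Hermitian, the $\lambda^2$ term of (\ref{zc}) reads $[S,V_1]=2S_y$. This forces the form (\ref{UV}) with $u=\frac1{2i}\tr(SV_1)$. The other terms give (\ref{e1})--(\ref{e3}).

We write $p=(x,y,t)$ and $\db=\partial/\partial\bar\lambda$. The open upper half-plane is $\HH$, and $\widehat\R=\R\cup\{\infty\}$, $\overline\HH=\HH\cup\widehat\R$. The matrix units in the positions $(1,2)$ and $(2,1)$ are $\sigma_+$ and $\sigma_-$. For a compact box $Q\subset\R^3$ and an integer $s\ge3$, $\|\cdot\|$ is the norm of the Sobolev space $H^s(Q)$. Both $H^s(Q)$ and $H^{s-1}(Q)$ are algebras.

A gauge transformation $\Phi'=X\Phi$ acts by
\begin{equation}
U'=(X_x+XU)X^{-1},\qquad V'=(DX+XV)X^{-1}.\label{gauge}
\end{equation}
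Fix two disjoint compact intervals $J_1,J_2\subset\R\setminus\{0,-\omega\}$ of positive length.

\begin{lemma}\label{read}
Fix a solution $(S,u,W)$. Let another solution $(S',u',W')$ be related to it by (\ref{gauge}) for $\lambda\in J_1\cup J_2$. If $\int_{J_1\cup J_2}\|X-I\|^2d\lambda\le\varepsilon^2$ with $\varepsilon$ small, the two solutions differ by $O(\varepsilon)$ in $H^{s-1}(Q)$.
\end{lemma}
\begin{proof}
Each interval contains a point at which $\|X-I\|=O(\varepsilon)$. At these two points $U'-U$ and $V'-V$ are $O(\varepsilon)$ in $H^{s-1}(Q)$. The first estimate controls $S'-S$. Since
\[
\frac{V'-V}{\lambda}=V_1'-V_1-\frac{i(W'-W)}{\omega(\lambda+\omega)},
\]
the second controls $V_1'-V_1$ and $W'-W$, and hence $u'-u$.
\end{proof}

\section{Darboux transformation}

We need the DT in the unitary normalization, which is standard in the dressing method \cite{TU}. We include the short derivation.

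\subsection{$n$-fold DT}

Let $\lambda_1,\dots,\lambda_n\in\HH$ be distinct, and let $\psi_j$ be a nowhere vanishing column solution of (\ref{lax}) at $\lambda=\lambda_j$. Put
\begin{equation}
L=L_n\cdots L_1,\qquad L_j=I+(\beta_{\lambda_j}-1)\Pi_j,\qquad \beta_\zeta(\lambda)=\frac{1-\lambda/\zeta}{1-\lambda/\bar\zeta},\label{L}
\end{equation}
where $\Pi_j$ is the orthogonal projector onto $(L_{j-1}\cdots L_1)(\lambda_j)\psi_j$. This vector never vanishes, so $L$ is smooth in $p$. Up to a scalar factor, $L_1$ is the one-fold Darboux matrix of \cite{ZMNM}. By construction
\begin{equation}
L(0)=I,\quad L(\bar\lambda)^\dagger L(\lambda)=I,\quad \det L=\prod_j\beta_{\lambda_j},\quad \ker L(\lambda_j)=\C\psi_j.\label{Lprop}
\end{equation}

Define $U',V'$ by (\ref{gauge}) with $X=L$. The residue of $L^{-1}$ at $\lambda_j$ has range $\C\psi_j$. Differentiating $L(\lambda_j)\psi_j=0$ shows that $L_x+LU$ and $DL+LV$ annihilate $\psi_j$ at $\lambda_j$. So $U',V'$ have no pole at $\lambda_j$. They inherit the symmetry $U(\bar\lambda)^\dagger=-U(\lambda)$, $V(\bar\lambda)^\dagger=-V(\lambda)$, so they have no pole at $\bar\lambda_j$ either.

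Moreover $U',V'$ are traceless, vanish at $\lambda=0$, grow at most linearly and satisfy (\ref{zc}). Hence they have the form (\ref{UV}). With $L_\infty=L(\infty)$, the new solution is
\begin{equation}
S'=L_\infty SL_\infty^{-1},\quad u'=u+i\tr(SL_\infty^{-1}L_{\infty y}),\quad W'=L(-\omega)WL(-\omega)^{-1}.\label{DT}
\end{equation}

\subsection{DT in terms of eigenfunctions}

By (\ref{Lprop}), $L=I+\sum_k\lambda(\lambda-\bar\lambda_k)^{-1}a_k\psi_k^\dagger$ for some columns $a_k$. The conditions $L(\lambda_j)\psi_j=0$ determine them and give
\begin{equation}
L=I-\lambda\Psi\Lambda^{-1}\Delta^{-1}(\lambda-\bar\Lambda)^{-1}\Psi^\dagger,\qquad \Delta_{kj}=\frac{\psi_k^\dagger\psi_j}{\lambda_j-\bar\lambda_k}.\label{closed}
\end{equation}
Here $\Psi=(\psi_1,\dots,\psi_n)$ and $\Lambda=\mathrm{diag}(\lambda_j)$. The matrix $i\Delta$ is the Gram matrix of the independent functions $e^{i\lambda_jr}\psi_j$ on $r>0$, so it is invertible.

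\section{Soliton solutions}

\subsection{$n$-soliton solution}

The seed $S=\sigma_3$, $u=0$, $W=b\sigma_3$ has the fundamental solution $e^{\theta\sigma_3}$. Here and below
\begin{equation}
\theta=-i\lambda x+ib\nu t,\qquad w=y+2\lambda t,\qquad e_\kappa(p,\lambda)=e^{\kappa w-2\theta}.
\end{equation}
Since $Dw=0$, we may take
\begin{equation}
\psi_j=e^{\theta(p,\lambda_j)}\binom1{\gamma_j},\qquad \gamma_j=c_je_{\kappa_j}(p,\lambda_j),\qquad c_j\in\C\setminus\{0\},\quad\kappa_j\in\C.\label{data}
\end{equation}
The result of (\ref{DT})--(\ref{closed}) is the \emph{$n$-soliton solution} with data $(\lambda_j,c_j,\kappa_j)$. We regard the seed as the case $n=0$. These solutions are real analytic on $\R^3$, and the family is invariant under translations of $p$. For $n=1$ we recover the line soliton of \cite{ZMNM}, with
\[
S_3=1-\frac{2(\im\lambda_1)^2}{|\lambda_1|^2\cosh^2(\log|\gamma_1|)}.
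\]

\subsection{Completeness of the soliton solutions}

Convergence in $C^\infty(\Omega)$ means uniform convergence of all derivatives on compact subsets of $\Omega$.

\begin{theorem}
Let $\Omega$ be a product of three open intervals, possibly $\R^3$. Let $b\in\R$ and $\Gamma\subset\HH$.

(a) Suppose that $\sum\im\lambda=\infty$ over some bounded subset of $\Gamma$. Then a triple $(S,u,W)$ is a limit in $C^\infty(\Omega)$ of soliton solutions with eigenvalues in $\Gamma$ if and only if it is a smooth solution of (\ref{e1})--(\ref{e4}) on $\Omega$.

(b) If $\sum_{\lambda\in\Gamma}\im\lambda<\infty$, some solutions on $\Omega$ are not such limits.
\end{theorem}

Thus for bounded $\Gamma$ the solitons are dense exactly when the sum diverges. An arbitrarily short segment in $\HH$ suffices, and so does $\{1+i/j\}_{j\ge1}$, but $\{1+i/j^2\}_{j\ge1}$ does not. The solutions covered by (a) can be far from analytic. For example, $(S(y),u(y,t),bS(y))$ is a solution for arbitrary smooth $S(y)$ and $u(y,t)$.

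We prove (b) first. Expanding (\ref{L}) at infinity gives
\[
L=L_\infty\big(I+l/\lambda+O(\lambda^{-2})\big),\qquad l=-2i\sum_j(\im\lambda_j)\widetilde\Pi_j,
\]
where the $\widetilde\Pi_j$ are orthogonal projectors of rank one. The equation $L_x=-i\lambda(S'L-L\sigma_3)$ gives $L_{\infty x}=-iL_\infty[\sigma_3,l]$. Therefore $S'_x=4iL_\infty l^{\rm off}L_\infty^{-1}$, where $l^{\rm off}$ is the off-diagonal part of $l$. The off-diagonal part of such a projector has operator norm at most $1/2$, so
\begin{equation}
|S'_x|\le4\sum_j\im\lambda_j .\label{bound}
\end{equation}
For $n=1$ equality holds where $|\gamma_1|=1$. A 1-soliton with $\im\lambda_1>\sum_{\lambda\in\Gamma}\im\lambda$, placed so that $|\gamma_1|=1$ at a point of $\Omega$, is therefore not a limit. This proves (b).

The ``only if'' part of (a) is clear. For the ``if'' part we fix a solution and compact boxes $Q\subset\operatorname{int}Q'$, $Q'\subset\Omega$. After a translation we may assume that both are centred at the origin $o$, with $Q'=\prod_{k=1}^3[-\ell_k,\ell_k]$. It suffices to approximate the solution in $H^{s-1}(Q)$ for each $Q$ and $s$, because a diagonal sequence then converges in $C^\infty(\Omega)$.

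\section{Eigenfunctions of an arbitrary solution}

Let $O\subset\overline\HH$ be relatively open. A \emph{frame} over $O$ is a smooth map $M:Q\times O\to SL_2(\C)$ which is unitary for $\lambda\in\widehat\R$ and for which $Me^{\theta\sigma_3}$ solves (\ref{lax}) when $\lambda\neq\infty,-\omega$. Smoothness at $\infty$ refers to the coordinate $1/\lambda$. We do not require $M$ to be holomorphic in $\lambda$.

\begin{lemma}\label{frame}
There is a frame over all of $\overline\HH$ with $M(p,0)=I$.
\end{lemma}

The proof occupies this section. For an invertible matrix $M$ define the errors
\begin{equation}
E_1=M^{-1}(UM-M_x)+i\lambda\sigma_3,\qquad E_2=M^{-1}(VM-DM)-ib\nu\sigma_3 .\label{err}
\end{equation}
They vanish exactly when $Me^{\theta\sigma_3}$ solves (\ref{lax}). If $\lambda$ is real and $M$ is unitary, they are skew-Hermitian.

\subsection{Approximate frames}

Fix $\lambda_0\in\overline\HH$. Put $\zeta=\lambda-\lambda_0$, or $\zeta=-1/\lambda$ if $\lambda_0=\infty$. Call $\lambda_0$ \emph{singular} if $\lambda_0=\infty$, or if $\lambda_0=-\omega$ and $b\ne0$. Otherwise call it \emph{ordinary}.

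We construct a smooth $SL_2(\C)$-valued $M_0(p,\zeta)$ for $p\in Q'$ and small $\zeta$, unitary for real $\lambda$. Its errors will vanish at $\zeta=0$, and will do so to infinite order if $\lambda_0$ is singular.

\emph{Ordinary points.} Extend $V(0,y,t,\lambda_0)$ to the whole $(y,t)$-plane, keeping it smooth, traceless and, for real $\lambda_0$, skew-Hermitian. If $\lambda_0$ is real, integration along characteristics gives an $SU(2)$-valued solution of $D\Phi=V\Phi$.

If $\lambda_0\in\HH$, this equation has the form $\partial\Phi/\partial\bar w=F\Phi$ with $F$ smooth on $\C$. Such a system has local invertible solutions \cite{KM}, and every holomorphic vector bundle over $\C$ is trivial \cite[\S30]{For}. So there is a global invertible solution. Its determinant is an entire function of $w$ without zeros, and we divide by a square root of it.

In both cases we continue $\Phi$ in $x$ by $\Phi_x=U\Phi$. By (\ref{zc}) the equation $D\Phi=V\Phi$ then holds on $Q'$. We put $M_0=\Phi e^{-\theta(p,\lambda_0)\sigma_3}$, which does not depend on $\zeta$. For $\lambda_0=0$ we take $M_0=I$.

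\emph{Singular points.} We use formal diagonalization \cite{DS}. Since $Q'$ is contractible, a smooth $SU(2)$-valued gauge transformation brings $S$ (at $\infty$) or $W/b$ (at $-\omega$) to $\sigma_3$. One Lax matrix, $U$ at $\infty$ and $V$ at $-\omega$, then equals $ic\zeta^{-1}\sigma_3+O(1)$ with a real constant $c\ne0$.

A further gauge factor $\exp(\zeta^kX_k)$, with $k\geq1$ and $X_k\in su(2)$ off-diagonal, first changes this matrix at order $\zeta^{k-1}$, by a nonzero multiple of $i[\sigma_3,X_k]$. So we can make it diagonal order by order. The other Lax matrix is then diagonal too, since by (\ref{zc}) its lowest off-diagonal coefficient would commute with $\sigma_3$.

The two matrices are now $(-i\lambda+i\alpha_1)\sigma_3$ and $(ib\nu+i\alpha_2)\sigma_3$, where $\alpha_1,\alpha_2$ are real formal series with $D\alpha_1=\alpha_{2x}$. Both are $O(1)$, except that $\alpha_2=O(\zeta^{-1})$ at $\infty$. The equations $\varphi_x=\alpha_1$, $D\varphi=\alpha_2$ are solved by
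\[
\varphi=\int_0^x\alpha_1\,dx+\varphi^0(y,t),\qquad D\varphi^0=\alpha_2|_{x=0}.
\]
We have $D=2\zeta^{-1}(\partial_y+\frac\zeta2\partial_t)$ at $\infty$, and $D=\partial_t+2\omega\partial_y-2\zeta\partial_y$ at $-\omega$. So the coefficients of the power series $\varphi^0$ are found one after another by integration along straight lines.

After a last gauge factor $e^{i\varphi\sigma_3}$ we have a formal matrix with zero errors. It can be written as $g(p)\exp(\sum_{k\ge1}\zeta^kY_k(p))$ with $g\in SU(2)$ and $Y_k\in su(2)$. By Borel's lemma, inserting real cut-offs in $|\zeta|$ with rapidly shrinking supports turns the sum into a smooth function with the same Taylor series. This defines $M_0$.

\subsection{Exact local frames}

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $a\in\C$ and functions on $[-\ell,\ell]$ put
\begin{equation}
T_af(r)=(1-\chi(\re a))\int_{-\ell}^re^{a(r-r')}f(r')dr'+\chi(\re a)\int_\ell^re^{a(r-r')}f(r')dr'.\label{T}
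\end{equation}
Then $(\partial_r-a)T_af=f$. The kernel of $T_a$ is bounded by $e^{4\ell}$, and all its derivatives in $a,\bar a$ are bounded uniformly in $a\in\C$. For imaginary $a$ we have $T_af(-\ell)=0$.

We correct $M_0$ in two steps.

\emph{The $x$-equation.} The matrix $M_1=M_0(I+Y)$ has zero first error if
\begin{equation}
Y_x+i\lambda[\sigma_3,Y]=E_1(I+Y).\label{Y}
\end{equation}
Let $\mathcal K_1$ apply $T_a$ in $x$ to each entry, with $a=0$ on the diagonal, $a=-2i\lambda$ for the entry $(1,2)$ and $a=2i\lambda$ for $(2,1)$. It is bounded in the supremum norm, uniformly in $\lambda$. So for small $\zeta$ the equation $Y=\mathcal K_1[E_1(I+Y)]$ is solved by a Neumann series, and its solution satisfies (\ref{Y}).

Derivatives of $Y$ in $y,t,\zeta,\bar\zeta$ are obtained from the integral equation, and those in $x$ from (\ref{Y}). At an ordinary point it follows that $Y$ is smooth and vanishes at $\zeta=0$. At a singular point each differentiation costs at most a fixed power of $|\zeta|^{-1}$, while every term contains $E_1$ or one of its derivatives. So $Y$ is smooth and vanishes to infinite order.

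From now on $E_2$ denotes the second error of $M_1$. It has the same vanishing property as that of $M_0$. By (\ref{zc}),
\begin{equation}
E_2(x)=e^{-i\lambda x\sigma_3}E_2(0)e^{i\lambda x\sigma_3}.\label{conj}
\end{equation}

\emph{The $t$-equation.} Multiply $E_2$ by a real cut-off in $y$ which equals $1$ on $Q$ and is supported in $(-\ell_2,\ell_2)$. This preserves (\ref{conj}). With $x$ as a parameter, we solve
\begin{equation}
DZ-ib\nu[\sigma_3,Z]=E_2(I+Z)\label{Z}
\end{equation}
on the strip $y\in\R$, $|t|\le\ell_3$. Let $\mathcal K_2$ act on each entry by the Fourier transform $y\mapsto\eta$, then $T_a$ in $t$, then the inverse transform. Here $a=2i\lambda\eta$ on the diagonal, and $a=2i\lambda\eta\pm2ib\nu$ for the entries $(1,2)$ and $(2,1)$ respectively. By Plancherel's theorem $\mathcal K_2$ is bounded on $L^2$ of the strip, uniformly in $\lambda$. So for small $\zeta$ the equation $Z=\mathcal K_2[E_2(I+Z)]$ has a unique $L^2$ solution, and it satisfies (\ref{Z}).

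To see that $Z$ is smooth, note that $\mathcal K_2$ commutes with $\partial_y$. In the norm $\sum_{j\le k}\tau^j\|\partial_y^j\cdot\|_{L^2}$, multiplication by $E_2$ has norm at most $\sup|E_2|+O(\tau)$. Taking $\tau$ small shows that $Z$ has $k$ derivatives in $y$, on a $\zeta$-disc independent of $k$. Derivatives in $x$ fall only on $E_2$. A derivative of $\mathcal K_2$ in $\zeta$ or $\bar\zeta$ costs one $y$-derivative and, at a singular point, a fixed power of $|\zeta|^{-1}$. Derivatives in $t$ are given by (\ref{Z}). As before, $Z$ is smooth and vanishes at $\zeta=0$.

Since $\mathcal K_2$ acts entrywise, it commutes with the conjugation in (\ref{conj}). By uniqueness $Z$ satisfies (\ref{conj}) as well, that is, $Z_x+i\lambda[\sigma_3,Z]=0$. Hence both errors of $M=M_1(I+Z)$ vanish on $Q$.

For real $\lambda$ all the numbers $a$ are imaginary. Then $Y=0$ at $x=-\ell_1$ and $Z=0$ at $t=-\ell_3$. Equations (\ref{Y}) and (\ref{Z}) are transport equations with skew-Hermitian coefficients, so $I+Y$ and $I+Z$ are unitary.

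Finally, $\det M$ is close to $1$ and is annihilated by $\partial_x$ and $D$. Dividing $M$ by $\sqrt{\det M}$, we obtain a frame near $\lambda_0$. For $\lambda_0=0$ it satisfies $M(p,0)=I$.

\subsection{Gluing}

There is a smooth $N:\overline\HH\to SL_2(\C)$, unitary on $\widehat\R$, which coincides with $M(o,\lambda)$ for the local frames near $0$, $-\omega$ and $\infty$. Indeed, near each of these points $M(o,\lambda)=e^{X_0}e^{X(\lambda)}$, where $X_0\in su(2)$ and $X$ is small, traceless and skew-Hermitian for real $\lambda$. It suffices to multiply both exponents by a cut-off.

Cover $\overline\HH$ by finitely many domains of local frames. We arrange that each of the three points lies only in its own domain, and that $M(o,\lambda)=N(\lambda)$ there. Multiply the remaining frames on the right by $e^{\theta\sigma_3}M(o,\lambda)^{-1}N(\lambda)e^{-\theta\sigma_3}$. Now all the frames satisfy $M(o,\lambda)=N(\lambda)$.

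Let $M,M'$ be two such frames over $O,O'$, where $O\cap O'$ contains none of the three points. On the overlap,
\[
M'=Me^{\theta\sigma_3}g(y,t,\lambda)e^{-\theta\sigma_3},\qquad Dg=0,\qquad g(0,0,\lambda)=I .
\]
Choose a smooth $\tau:O\cup O'\to[0,1]$, equal to $0$ near $O\setminus O'$ and to $1$ near $O'\setminus O$. The equation $Dg=0$ is invariant under dilations of $(y,t)$. Therefore
\[
Me^{\theta\sigma_3}g\big(\tau(\lambda)y,\tau(\lambda)t,\lambda\big)e^{-\theta\sigma_3}
\]
joins $M$ and $M'$ into a frame over $O\cup O'$ with the same value at $o$. Adding the domains one at a time proves Lemma \ref{frame}.

\section{Approximation by soliton solutions}

We first approximate the given solution by solitons with arbitrary eigenvalues. Then we move the eigenvalues into $\Gamma$.

\subsection{Solitons with arbitrary eigenvalues}

Let $M$ be the frame of Lemma \ref{frame} and put $A=M^{-1}\db M$. Since $M$ is smooth on the compact set $Q\times\overline\HH$, the norms $\|M^{\pm1}\|$ are bounded and
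\begin{equation}
\|A(\lambda)\|\le C(1+|\lambda|^2)^{-1}.\label{A}
\end{equation}

\subsubsection{Expansion in projectors}

Let $\xi=(c,\kappa,c',\kappa')$ with $cc'\neq0$. Call $\xi$ \emph{admissible} at $\lambda\in\HH$ if $\gamma=ce_\kappa(p,\lambda)$ and $\gamma'=c'e_{\kappa'}(p,\lambda)$ differ at every point of $Q$. This is an open condition on $\lambda$. The projector onto $(1,\gamma)^T$ along $(1,\gamma')^T$ is then
\begin{equation}
P_\xi=\frac1{\gamma'-\gamma}\begin{pmatrix}\gamma'&-1\\ \gamma\gamma'&-\gamma\end{pmatrix}.\label{P}
\end{equation}

\begin{lemma}\label{span}
For each $\lambda\in\HH$, the matrix $A(\lambda)$ lies in the closed span in $H^s(Q)$ of the admissible $P_\xi(\lambda)$.
\end{lemma}
\begin{proof}
Put $\Phi=Me^{\theta\sigma_3}$. The operators in (\ref{lax}) commute with $\db$, so $\db\Phi$ also solves (\ref{lax}). Hence
\[
R=e^{-\theta\sigma_3}Ae^{\theta\sigma_3}=\Phi^{-1}\db\Phi
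\]
satisfies $R_x=DR=0$. Thus $R$ is a traceless smooth function on a closed parallelogram of the $w$-plane, holomorphic inside. By dilation and Runge's theorem it is an $H^s$-limit of polynomials in $w$. Polynomials are limits of combinations of the exponentials $e^{\kappa w}$.

The matrix $e^{-\theta\sigma_3}P_\xi e^{\theta\sigma_3}$ is given by (\ref{P}) with $\gamma=ce^{\kappa w}$ and $\gamma'=c'e^{\kappa'w}$. For small $c$ the parameter $\xi$ is admissible, and this matrix equals
\[
\frac{I+\sigma_3}2-\frac{\sigma_+}{\gamma'}+\gamma\Big(\sigma_-+\frac{\sigma_3}{\gamma'}-\frac{\sigma_+}{\gamma'^2}\Big)+O(c^2).
\]
The closed span contains the coefficients of $c^0$ and $c^1$ for every $c'$. So it contains the coefficient of each power of $1/c'$ in them. This gives $e^{\kappa w}\sigma_\pm$ and $e^{\kappa w}\sigma_3$ for every $\kappa$, and hence $R$.
\end{proof}

For an $H^s(Q)$-valued function $f$ of $\lambda$, let $\|f\|_*$ be the sum of its $L^{3/2}$ and $L^3$ norms with respect to area. Fix a small $\varepsilon>0$. By (\ref{A}), cutting $A$ off to a large compact subset of $\HH$ changes it little in this norm. On that subset we use Lemma \ref{span}, continuity in $\lambda$ and a partition of unity. We obtain
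\begin{equation}
A'=\sum_{i=1}^ma_i(\lambda)P_{\xi_i}(p,\lambda),\qquad\|A-A'\|_*\le\varepsilon .\label{Ap}
\end{equation}
Each $a_i$ is continuous, with compact support in the subset of $\HH$ where $\xi_i$ is admissible.

\subsubsection{Choice of the soliton data}

Divide the plane into squares of side $h$. In each square place $m$ disjoint discs of radius $h/(3m)$, one for each $i$. Keep the $i$-th disc only if $a_i$ is nonzero at its centre. Let $\lambda_j$ be the centres of the remaining discs.

For the $j$-th disc, with index $i$ and $\xi_i=(c,\kappa,c',\kappa')$, put
\begin{equation}
\mu_j=\lambda_j+h^2a_i(\lambda_j)/\pi .
\end{equation}
We attach to this disc the two sets of soliton data $(\lambda_j,c,\kappa)$ and $(\mu_j,c',\kappa')$. For small $h$ all these eigenvalues are distinct points of $\HH$. Let $L$ be the Darboux matrix of the resulting soliton solution.

Let $P_j$ be the projector onto $\ker L(\lambda_j)$ along $\ker L(\mu_j)$. By (\ref{Lprop}) and (\ref{data}) it exists on $Q$ for small $h$, and $P_j=P_{\xi_i}(\lambda_j)+O(h^2)$. Let $\chi_j$ be a rescaled copy of a fixed cut-off, supported in the $j$-th disc and equal to $1$ on the concentric disc of half the radius. Define on $\overline\HH$
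\begin{equation}
G=I+\sum_j\chi_j\frac{\lambda_j-\mu_j}{\lambda-\lambda_j}P_j,\qquad X=\frac{LGM^{-1}}{\prod_j\beta_{\mu_j}}.\label{X}
\end{equation}

On the inner disc, which contains $\mu_j$,
\[
LG=L(I-P_j)+\frac{\lambda-\mu_j}{\lambda-\lambda_j}LP_j .
\]
This is holomorphic because $L(\lambda_j)P_j=0$, and it vanishes at $\mu_j$ because $L(\mu_j)(I-P_j)=0$. Its determinant has a double zero at $\mu_j$ and no other zero there. On the surrounding annulus $G=I+O(h)$.

So $X$ is smooth and invertible on $Q\times\overline\HH$. It is unitary on $\widehat\R$, and $X(p,0)=I$. On the real axis $G=I$, so there $X$ is a gauge transformation from the given solution to the soliton solution.

Let $A_h=G^{-1}\db G$, understood as zero on the inner discs. Then
\begin{equation}
\db X=Xf,\qquad f=f_1+f_2,\quad f_1=M(A'-A)M^{-1},\quad f_2=M(A_h-A')M^{-1}.\label{dbar}
\end{equation}
The norm $\|A_h\|$ is bounded uniformly in $\lambda$ and $h$. The integral of $\db\chi_j/(\lambda-\lambda_j)$ over the plane is $-\pi$. Hence the integral of $A_h$ over the $j$-th disc is
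\[
\pi(\mu_j-\lambda_j)P_j+O(h^3)=h^2a_i(\lambda_j)P_{\xi_i}(\lambda_j)+O(h^3).
\]
These are the terms of a Riemann sum for $A'$. Thus, as $h\to0$ with $\varepsilon$ fixed, $f_2$ stays bounded, its support stays in a fixed compact set, and $\int f_2\phi\to0$ in $H^s(Q)$ for every continuous scalar function $\phi$. Also $\|f_1\|_*\le C\varepsilon$. The constants $C$ in this subsection depend only on $M$, $Q$ and $s$.

\subsubsection{Convergence}

Extend $X$ to the lower half-plane by $X(\lambda)=(X(\bar\lambda)^\dagger)^{-1}$. It is continuous on the sphere because it is unitary on $\widehat\R$. The equation $\db X=Xf$ then holds on $\C$, with $f_k(\lambda)=-f_k(\bar\lambda)^\dagger$ in the lower half-plane.

Let $\mathcal C$ be convolution with $1/(\pi\lambda)$, so that $\db\,\mathcal Cf=f$. By H\"older's inequality $\sup\|\mathcal Cf\|\le C\|f\|_*$, and $\mathcal Cf$ is continuous and vanishes at infinity.

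Put $F=\mathcal Cf_2$. Restricted to a compact set, the kernels $z\mapsto1/(\lambda-z)$, $\lambda\in\C$, form a precompact family in $L^1$. The properties of $f_2$ therefore give $\sup\|F\|\to0$ as $h\to0$. The matrix $\widetilde X=X(I+F)^{-1}$ satisfies
\[
\db\widetilde X=\widetilde Xg,\qquad g=\big((I+F)f_1+Ff_2\big)(I+F)^{-1},\qquad\|g\|_*\le C\varepsilon+o(1).
\]
By Liouville's theorem $\widetilde X=\widetilde X(\infty)+\mathcal C(\widetilde Xg)$. Consequently
\[
\sup\|\widetilde X-\widetilde X(0)\|\le(C\varepsilon+o(1))\sup\|\widetilde X\|,
\]
where the supremum on the right is finite. Since $\widetilde X(0)=I+o(1)$, we get $\sup\|X-I\|\le C\varepsilon$ for small $h$. By Lemma \ref{read}, the soliton solution is within $O(\varepsilon)$ of the given solution in $H^{s-1}(Q)$.

\subsection{Solitons with prescribed eigenvalues}

It remains to approximate a fixed soliton solution by solitons with eigenvalues in $\Gamma$. For an $H^s(Q)$-valued rational function $\delta(\lambda)$ without poles on $\widehat\R$, put
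\begin{equation}
[\![\delta]\!]=\|\delta(0)\|+\sup_{\lambda\in\R}\Big\|\frac{\lambda+i}\lambda\big(\delta(\lambda)-\delta(0)\big)\Big\| .
\end{equation}
The next lemma follows the classical duality proof of the M\"untz--Sz\'asz theorem. We use the fact that the zeros of a nonzero function of bounded type, that is, a quotient of bounded holomorphic functions, satisfy the Blaschke condition \cite[Ch.~2]{Dur}.

\begin{lemma}\label{muntz}
Let $\Gamma'\subset\HH$ be bounded, with $\sum_{\zeta\in\Gamma'}\im\zeta=\infty$, and let $\kappa\in\C$. Put $r_\zeta=e_\kappa(p,\zeta)/(\lambda-\zeta)$. Then every $r_\zeta$, $\zeta\in\HH$, is a $[\![\cdot]\!]$-limit of linear combinations of the $r_\zeta$ with $\zeta\in\Gamma'$.
\end{lemma}
\begin{proof}
Write $e(\zeta)=e_\kappa(\cdot,\zeta)$. We have
\[
r_\zeta(0)=-\frac{e(\zeta)}\zeta,\qquad\frac{\lambda+i}\lambda\big(r_\zeta(\lambda)-r_\zeta(0)\big)=\frac{e(\zeta)}\zeta\Big(1+\frac{\zeta+i}{\lambda-\zeta}\Big).
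\]
So the value of a bounded functional on $r_\zeta$ is a holomorphic function of the form
\[
\phi(\zeta)=\frac1\zeta\Big[F_0(e(\zeta))+(\zeta+i)F_1\Big(\frac{e(\zeta)}{\lambda-\zeta}\Big)\Big],
\]
where $F_0$ and $F_1$ are bounded functionals on $H^s(Q)$ and $C(\widehat\R;H^s(Q))$. By the Hahn--Banach theorem it suffices to show that $\phi=0$ on $\Gamma'$ implies $\phi\equiv0$.

Choose $R$ with $\Gamma'\subset\{|\zeta|\le R/2\}$, and put
\[
q(\zeta)=(\zeta+\omega)^{s+2}e^{-2i|b|\ell_3\nu(\zeta)},\qquad\tilde e=qe .
\]
Since $\im\nu\le0$ on $\HH$, we have $|e^{-2i(|b|\ell_3+bt)\nu}|\le1$ on $Q$. Hence $\tilde e$ and $d\tilde e/d\zeta$ are bounded in $H^s(Q)$ on the half-disc $\HH\cap\{|\zeta|<R\}$. So $\tilde e$ is Lipschitz on its closure.

Let $\hat\lambda$ be the point of $[-R,R]$ nearest to $\lambda$, and split
\[
\frac{\tilde e(\zeta)}{\lambda-\zeta}=\frac{\tilde e(\zeta)-\tilde e(\hat\lambda)}{\lambda-\zeta}+\frac{\tilde e(\hat\lambda)}{\lambda-\zeta}.
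\]
The first term is uniformly bounded. Applied to the second, $F_1$ gives the Cauchy transform of a finite scalar measure. This is a combination of four functions with nonnegative imaginary part, so it is of bounded type. Therefore $\zeta q\phi$ is of bounded type on the half-disc.

A conformal map of the half-disc onto the unit disc extends analytically across the open diameter. So the Blaschke condition requires $\sum\im\zeta<\infty$ over the zeros with $|\zeta|\le R/2$. This fails on $\Gamma'$, and hence $\phi\equiv0$.
\end{proof}

Let $L$ be the Darboux matrix of the fixed soliton solution and $\beta=\det L$. Put
\begin{equation}
B=L\begin{pmatrix}1/\beta&0\\0&1\end{pmatrix},\qquad\rho=\sum_{j=1}^n\frac{c_je_{\kappa_j}(p,\lambda_j)}{\beta'(\lambda_j)(\lambda-\lambda_j)} .\label{rho}
\end{equation}
Then $B$ is unitary on $\widehat\R$, $B(0)=I$, $\det B=1$, and $Be^{\theta\sigma_3}$ solves the Lax pair of this solution. Since $L(\lambda_j)(1,\gamma_j)^T=0$, the matrix $Be^{\rho\sigma_-}$ has no poles in $\overline\HH$. The $c_j$ are arbitrary. So every finite sum of terms $d_je_{\kappa_j}(p,\zeta_j)/(\lambda-\zeta_j)$, with distinct $\zeta_j\in\HH$ and $d_j\ne0$, is the function $\rho$ of some soliton solution.

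Choose $n$ disjoint bounded subsets of $\Gamma$, each with divergent sum. Apply Lemma \ref{muntz} to the $j$-th term of $\rho$ and the $j$-th subset. We obtain a soliton solution with eigenvalues in $\Gamma$, and with functions $\widetilde B,\tilde\rho$, such that $\delta=\tilde\rho-\rho$ satisfies $[\![\delta]\!]\le\varepsilon$.

To compare the two solutions, put
\[
K=e^{\delta\sigma_-}B^{-1}e^{-\delta(0)\sigma_-},\qquad X=\widetilde BK=(\widetilde Be^{\tilde\rho\sigma_-})(Be^{\rho\sigma_-})^{-1}e^{-\delta(0)\sigma_-}.
\]
The matrix $X$ is rational in $\lambda$ and has no poles in $\overline\HH$. It satisfies $\det X=1$ and $X(0)=I$.

On the real axis $\|\delta-\delta(0)\|\le\varepsilon|\lambda|/|\lambda+i|$ and $\|B^{-1}-I\|\le C|\lambda|/|\lambda+i|$. Here and below $C$ depends only on the fixed soliton, $Q$ and $s$. It follows that $K=B^{-1}+O(\varepsilon|\lambda|/|\lambda+i|)$. Since $B$ and $\widetilde B$ are unitary there,
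\begin{equation}
J=X^\dagger X=K^\dagger K\qquad\text{satisfies}\qquad\|J-I\|\le C\varepsilon\frac{|\lambda|}{|\lambda+i|}.\label{J}
\end{equation}

The functions
\[
Z_+=\frac{X(\lambda)-I}\lambda,\qquad Z_-=\frac{(X(\bar\lambda)^\dagger)^{-1}-I}\lambda
\]
belong to the Hardy spaces of the upper and lower half-planes respectively. They are therefore orthogonal in the Hilbert space $L^2(\R;H^s(Q))$. On the real axis
\[
Z_+-Z_-=Z_-(J-I)+\frac{J-I}\lambda .
\]
By (\ref{J}),
\[
\|Z_+\|_{L^2}^2+\|Z_-\|_{L^2}^2\le C\varepsilon^2\big(\|Z_-\|_{L^2}^2+1\big),
\]
so $\|Z_+\|_{L^2}=O(\varepsilon)$ for small $\varepsilon$.

The gauge transformation between the two soliton solutions is $\widetilde BB^{-1}=X(BK)^{-1}$, and $BK=I+O(\varepsilon)$. It is thus $I+O(\varepsilon)$ in $L^2(J_1\cup J_2;H^s(Q))$. By Lemma \ref{read} the two solutions differ by $O(\varepsilon)$ in $H^{s-1}(Q)$. Together with section 6.1, this proves part (a) of the theorem. \qed

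\section{Conclusion}

We have identified the closure of the soliton solutions of the ML-II equation. On any box it is the set of all smooth solutions with $W^2=b^2I$, and for $b=0$ this gives the same result for the M-I equation. For bounded sets of eigenvalues the condition $\sum\im\lambda=\infty$ is necessary and sufficient.

In particular, positons, breathers and rogue waves with $W^2=b^2I$, which were proposed for further study in \cite{ZMNM}, are all limits of line solitons on the constant seed. So are the solutions with a variable spectral parameter discussed in \cite{ML}, on any box where they are smooth and satisfy (\ref{e4}). The theorem also gives a Runge property: every solution on a box is a limit of solutions which are real analytic on all of $\R^3$.

Three questions remain open. The proof gives no estimate of the number of solitons needed for a given accuracy. It does not decide the case of an unbounded set $\Gamma$ whose sum diverges although it converges on every bounded subset. Finally, when the length of $W$ depends on $y$ and $t$ the seed must vary as well, and the estimate of section 5.2 near $\lambda=-\omega$ does not apply as it stands.

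\end{document}
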